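\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\bA{\mathbb{A}}
\def\bM{\mathbb{M}}
\def\bv{\mathbf{v}}
\def\bc{\mathbf{c}}
\def\bk{\mathbf{k}}
\def\be{\mathbf{e}}
\def\sR{\mathsf{R}}
\def\sS{\mathsf{S}}
\def\sZ{\mathsf{Z}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\diag{\operatorname{diag}}
\def\Id{\mathrm{Id}}
\newcommand{\jump}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title[Nonlinear metastability]{Nonlinear metastability for hyperbolic--parabolic
equations with application to systems of viscous conservation laws}
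\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mascia and Strani described the slow motion near a family of approximate steady states for a
truncated system, in which the terms that are nonlinear in the perturbation are dropped.
We prove a theorem for the complete equation. It has no restriction on time, and its remainder
is quadratic in the residual of the family.

We apply it to standing Lax shocks of systems of viscous conservation laws in a bounded interval.
Stability of the shock on the line does not imply metastability. Apart from a borderline case,
metastability is decided by an explicit determinant, which accounts for the waves reflected
between the shock and the boundary. When it holds, we compute the exponentially small speed of
the layer. All hypotheses are verified for isentropic Navier--Stokes shocks of arbitrary
strength. For scalar laws with convex flux, the description holds for all bounded initial data.
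\end{abstract}

\maketitle

\section{Introduction}

A solution of an evolution equation is called metastable if it looks stationary for a very long
time while it is in fact drifting toward a different state. The classical instance is the motion
of phase boundaries for the Allen--Cahn equation \cite{CP,FH}. Here we are concerned with shock
layers for
\begin{equation}\label{sys}
 \partial_t g(u)+\partial_x f(u)=\e\,\partial_x\bigl(B(u)\,\partial_x u\bigr),
 \qquad x\in I:=(-\ell,\ell),\quad u\in\R^n,
\end{equation}
where $\e>0$ is small and the boundary data are the end states $u_\pm$ of a standing shock.
On the line, every translate of the viscous profile is an equilibrium. In $I$, the translates
miss the boundary data by exponentially small amounts, and the position $\xi$ of the layer is
expected to move with a speed of the same size. The problem is to prove this for the nonlinear
equation and to find the speed.

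Let us recall what is known. For the Burgers equation, the exponentially small eigenvalue was
found by Kreiss and Kreiss \cite{KK}, and the law of motion was derived formally in \cite{LO,RW}.
For scalar equations, de Groen and Karadzhov \cite{dGK} justified the law near a traveling wave
by means of the maximum principle.

With systems in mind, Mascia and Strani \cite{MS} proposed a framework that avoids comparison
arguments. It starts from approximate steady states $U^\e(\cdot;\xi)$ with residual of size
$\Omega$. Their main result \cite[Theorem 2.1]{MS} concerns the {\sf quasi-linearized system},
which omits the terms quadratic in $u-U^\e$. It states that the perturbation is a decaying term
plus a remainder $O(\Omega)$, for times of order $|\ln\Omega|/\Omega$, and a corollary extends
this to all times under a sign condition. The hypotheses include an eigenfunction expansion and
the bound $\Omega\le C|\lambda_1|$, where $\lambda_1<0$ is the first eigenvalue. The complete
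equation, left open in \cite{MS}, was considered by Strani \cite{St} under spectral assumptions,
with a remainder of the order of a power of $\e$.

Much less is known for \eqref{sys} with $n\ge2$. Kreiss, Kreiss and Lorenz \cite{KKL} study
convergence to a steady shock layer for strictly parabolic systems. For the isentropic
Navier--Stokes equations, slow motion is discussed formally in \cite{MS2}, where the stability
of the equilibrium position is left undecided. For the same equations at fixed viscosity,
Melinand and Zumbrun \cite{MeZ1} prove that spectral stability of the steady state implies
nonlinear stability. They prove spectral stability for small amplitudes and test it numerically
for large ones. The inviscid limit of the steady states is described in \cite{MeZ2}. We know of
no proof of the law of slow motion for a system of the form \eqref{sys}.
\vskip.15cm

The contributions of this article are the following.\par
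{\bf i.} We prove an abstract theorem for the complete equation (Theorem \ref{thm:abs}). It holds
as long as $\xi$ stays in the parameter interval. After a correction of the family, the remainder
is quadratic in $\Omega$ and vanishes at the equilibria. Neither eigenfunction expansions nor a
comparison between $\Omega$ and $\lambda_1$ are needed.\par
{\bf ii.} For a Lax shock of \eqref{sys} that is spectrally stable on the line, we introduce an
explicit determinant $\Delta$. If its zeros lie uniformly in the left half-plane, the layer is
metastable and we compute its speed (Theorem \ref{thm:sys}). If there is a zero in the open right
half-plane, metastability fails (Theorem \ref{thm:unst}), and this does happen
(Example \ref{ex:unst}).\par
{\bf iii.} For the isentropic Navier--Stokes equations we verify all hypotheses, for shocks of
any strength (Theorem \ref{thm:NS}).\par
{\bf iv.} For the scalar problem of \cite{MS} we remove every smallness assumption on the initial
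datum (Theorem \ref{thm:scalar}).
\vskip.15cm

Our abstract hypotheses are not consequences of those in \cite{MS}: we need a smoother family, a
semigroup bound, and information on the nonlinearity. For systems, the initial datum must be
within a fixed power of $\e$ of the family. We do not obtain a neighborhood independent of $\e$,
and the powers are not optimized.

Several tools are borrowed. The position of the layer is defined by a differential equation, as
in \cite{KV}, through a localized functional, as in \cite{Z}. Derivatives are recovered by a
damping estimate in the manner of \cite{MaZ}, with a weight of Goodman's type \cite{Go}. The
spectral analysis uses the conjugation lemma of \cite{MZ}.

Section \ref{S:abs} contains the general framework. Section \ref{S:appl} applies it to
\eqref{sys}, using linear estimates that are proved in Section \ref{S:spec}.

\section{Metastable behavior for the complete nonlinear system}\label{S:abs}

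Let $D\subset Y\subset X$ be Hilbert spaces with $|\cdot|_X\le|\cdot|_Y\le|\cdot|_D$, and consider
\begin{equation}\label{cauchy}
 \partial_tu=\cF[u],\qquad u\bigr|_{t=0}=u_0.
\end{equation}
Let $J$ be a bounded open interval and $\{U(\xi):\xi\in J\}$ a smooth curve in $U_*+D$, where the
fixed function $U_*$ carries the boundary data. We fix rates $0<\omega<\omega'$ and a number
$K\ge1$. Everything except $\omega,\omega'$ may depend on $\e$. We assume that $\cF$ is of class
$C^1$ from $D$ to $X$ at the points of $U_*+D$ within $Y$-distance $3/K$ of the curve. Solutions
are understood in the class $u-U_*\in C(Y)\cap L^2(D)\cap H^1(X)$, locally in time.

Given functionals $\chi_\xi\in X^*$, we define the position by
\begin{equation}\label{defxi}
 \frac{d\xi}{dt}=\chi_\xi\bigl(u-U(\xi)\bigr),\qquad \xi(0)=\xi_0 .
\end{equation}
The linear part of the equation for $u-U(\xi)$ is then
$v\mapsto d\cF[U]v-(\chi_\xi v)\partial_\xi U$. The rank-one term serves to move the small
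eigenvalue to the left. Let $\cA_\xi:D\to X$ be this operator, or an approximation of it, and set
\[
 \cQ_\xi[v]:=\cF[U+v]-\cF[U]-(\chi_\xi v)\,\partial_\xi U-\cA_\xi v .
\]
We assume that $\chi_\xi$ and $\cA_\xi$ are $C^1$ in $\xi$, and that the following holds for
$\xi\in J$.
\vskip.15cm

{\bf H1.} There is a positive function $\Omega\in C^1(J)$ such that
\[
 |\cF[U]|_X+|\partial_\xi(\cF[U])|_X\le\Omega,\qquad |\Omega'|\le K\Omega,
 \qquad|\partial_\xi U|_D\le K.
\]

{\bf H2.} The operator $\cA_\xi$, with domain $D$, generates a strongly continuous semigroup on
$X$, and $|e^{t\cA_\xi}|\le Ke^{-\omega't}$. The norms $|\cA_\xi^{-1}|_{X\to D}$,
$|\partial_\xi\cA_\xi|_{D\to X}$, $|\chi_\xi|$, $|\partial_\xi\chi_\xi|$ are at most $K$.
\vskip.15cm

{\bf H3.} If $V,v\in D$, $|V|_D\le1/K$ and $|v|_Y\le1/K$, then
\[
 |\cQ_\xi[V+v]-\cQ_\xi[V]|_X\le K\bigl(\Omega+|V|_D+|v|_Y\bigr)|v|_D,\qquad
 |\partial_\xi\cQ_\xi[V]|_X\le K|V|_D.
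\]

{\bf H4.} Data within $Y$-distance $2/K$ of the curve generate a unique solution on a time
interval of fixed length. Moreover, let $\xi(t)\in J$ and $\tilde U(t)\in U_*+D$ be $C^1$, and let
\[
 \partial_tv=\cF[\tilde U+v]-\cF[\tilde U]+h .
\]
If $|\xi'|$, $|\tilde U-U(\xi)|_D$, $|\cF[\tilde U]|_Y$, $|v|_Y$ are at most $1/K$ on $[0,t]$, then
\[
 e^{2\omega't}|v(t)|_Y^2+\int_0^te^{2\omega's}|v|_D^2\,ds
 \le K^2\Bigl\{|v(0)|_Y^2+\int_0^te^{2\omega's}\bigl(|v|_X^2+|h|_Y^2\bigr)ds\Bigr\}.
\]
The last inequality only says that derivatives are controlled by the weak norm. It contains no
information on stability.

\begin{theorem}\label{thm:abs}
There are $c,C>0$, depending only on $\omega,\omega'$, with the following property. Assume
{\bf H1}--{\bf H4} and $\sup\Omega\le cK^{-12}$. Then there is $W\in C^1(J;D)$, with
$|W|_D\le2K\Omega$, such that
\begin{equation}\label{defW}
 \cF[U+W]=\theta\,\partial_\xi U,\qquad\text{where}\quad\theta(\xi):=\chi_\xi W(\xi).
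\end{equation}
If $|u_0-U(\xi_0)|_Y\le cK^{-12}$, the solution of \eqref{cauchy}--\eqref{defxi} exists until
$\xi$ reaches $\partial J$, and for all times if this never happens. On its whole interval of
existence, $v:=u-U(\xi)-W(\xi)$ satisfies
\begin{equation}\label{main}
 |v(t)|_Y\le C\bigl\{K^4e^{-\omega t}|v(0)|_Y+K^7\,\Omega\,|\theta|\bigr\},
 \qquad\Bigl|\frac{d\xi}{dt}-\theta\Bigr|\le K|v|_X,
\end{equation}
with $\Omega,\theta$ evaluated at $\xi(t)$. Moreover, with
$\delta:=|u_0-U(\xi_0)|_Y+2K\sup\Omega$,
\begin{equation}\label{zR}
 \bigl|v(t)-e^{t\cA_{\xi(t)}}v(0)\bigr|_X
 \le C\bigl\{K^{12}\delta\,e^{-\omega t}|v(0)|_Y+K^4\,\Omega\,|\theta|\bigr\}.
\end{equation}
\end{theorem}

Estimate \eqref{zR} is the counterpart of the decomposition in \cite[Theorem 2.1]{MS}. Since
$|\theta|\le2K^2\Omega$, the term that does not decay is quadratic in $\Omega$. By \eqref{main},
after the transient the reduced equation $\xi'=\theta(\xi)$ holds with a small {\it relative}
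error, even near the zeros of $\theta$.

We first construct the correction $W$.

\begin{lemma}\label{lem:W}
If {\bf H1}--{\bf H3} hold and $16K^3\Omega\le1$, then \eqref{defW} has a $C^1$ solution with
\[
 |W|_D\le2K\Omega,\quad|\partial_\xi W|_D\le10K^3\Omega,\quad
 |\theta|\le2K^2\Omega,\quad|\theta'|\le12K^4\Omega .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:W}]
Equation \eqref{defW} reads $W=-\cA_\xi^{-1}(\cF[U]+\cQ_\xi[W])$. On the ball
$|W|_D\le1/(8K^2)$, the right-hand side has Lipschitz constant at most $K^2\Omega+3/8\le1/2$, and
its value at $0$ has norm at most $K\Omega$. So there is a fixed point with $|W|_D\le2K\Omega$,
and it is $C^1$ by the implicit function theorem. Differentiating
$\cA_\xi W+\cF[U]+\cQ_\xi[W]=0$ gives
$|\partial_\xi W|_D\le K(2K|W|_D+\Omega)+\frac12|\partial_\xi W|_D$. The remaining bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
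Set $\tilde U:=U+W$. By \eqref{defxi} and \eqref{defW},
\begin{equation}\label{eqv}
 \xi'=\theta+\chi_\xi v,\qquad\partial_tv=\cF[\tilde U+v]-\cF[\tilde U]+h,
\end{equation}
where $h:=-(\chi_\xi v)\partial_\xi U-\xi'\partial_\xi W$. This gives the second inequality in
\eqref{main}.

Let $\eta:=2C_0K^4\delta$, with $C_0\ge1$ to be chosen. Then $2K\Omega\le\eta$ and
$|v(0)|_Y\le\eta/2$. Also $K^7\eta\le6cC_0$, which we make small by choosing $c$ after $C_0$.
The constants $C$ below do not depend on $C_0$. Suppose that $|v|_Y\le\eta$ on $[0,T]$. Put
$m(t):=\Omega(\xi(t))|\theta(\xi(t))|$ and, with suprema over $[0,T]$,
\begin{gather*}
 M:=\sup e^{\omega t}\bigl(|v(t)|_Y+|v|_{L^2((t-1)_+,t;D)}\bigr),\\
 M_X:=\sup e^{\omega t}|v(t)|_X,\qquad P:=\sup e^{\omega t}m(t).
\end{gather*}
From Lemma \ref{lem:W} and \eqref{eqv},
\[
 |\xi'|\le2K\eta,\qquad|\xi'\partial_\xi W|_D\le10K^3m+5K^3\eta|v|_X,\qquad
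 |h|_Y\le2K^2|v|_X+10K^3m .
\]
Since also $|\cF[\tilde U]|_Y\le2K^3\Omega$, hypothesis {\bf H4} applies and yields
\begin{equation}\label{e1}
 M\le CK\bigl(|v(0)|_Y+K^2M_X+K^3P\bigr).
\end{equation}

Next, fix $t\le T$ and freeze the operator at the final time. For $s\le t$ we have
$\partial_sv=\cA_{\xi(t)}v+e(s)$, where
\[
 e(s)=(\cA_{\xi(s)}-\cA_{\xi(t)})v+\cQ_{\xi(s)}[W+v]-\cQ_{\xi(s)}[W]-\xi'\partial_\xi W .
\]
By {\bf H2} and {\bf H3}, $|e(s)|_X\le CK^3\{\eta(1+t-s)|v|_D+m\}$. We use Duhamel's formula and
split $[0,t]$ into unit intervals. Since $\omega<\omega'$, we obtain
\begin{equation}\label{e2}
 e^{\omega t}\bigl|v(t)-e^{t\cA_{\xi(t)}}v(0)\bigr|_X\le CK^4(\eta M+P).
\end{equation}
In particular, $M_X\le K|v(0)|_Y+CK^4(\eta M+P)$.

Finally, $m$ varies slowly. Almost everywhere,
\[
 |m'|\le K|\xi'|\,m+12K^4\Omega^2\bigl(|\theta|+K|v|_X\bigr)\le\tfrac12\,\omega\,m+\eta|v|_X .
\]
Integrating backward from $T$, we get
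\begin{equation}\label{e3}
 P\le e^{\omega T}m(T)+2\eta M/\omega .
\end{equation}
Together, \eqref{e1}--\eqref{e3} give $M\le C\{K^4|v(0)|_Y+K^7e^{\omega T}m(T)+K^7\eta M\}$.
The last term is absorbed, and \eqref{main} follows at $t=T$. As $K^7m\le2K^9\Omega^2\le\delta$,
it implies $|v(T)|_Y\le C_0K^4\delta=\eta/2$ for a suitable $C_0$. By continuity and local
existence, the bound $|v|_Y\le\eta$ persists as long as $\xi\in J$. Inserting the bounds for $M$
and $P$ in \eqref{e2} gives \eqref{zR}.
\end{proof}

\begin{corollary}\label{cor:conv}
If $\xi(t)$ stays in a compact subset of $J$, then it converges to a zero $\bar\xi$ of $\theta$,
and $u(t)$ converges in $Y$ to the steady state $U(\bar\xi)+W(\bar\xi)$.
\end{corollary}

\begin{proof}
For $c$ small, \eqref{main} gives $\xi'=(1+r_1)\theta(\xi)+r_2$ with $|r_1|\le1/2$ and $r_2$
exponentially decaying. For large $t$, a point where $\theta\ne0$ can be crossed in one direction
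only, and a given interval where $\theta\equiv0$ cannot be crossed at all. Hence
$\liminf\xi=\limsup\xi=:\bar\xi$. The equation forces $\theta(\bar\xi)=0$, and then $v\to0$ by
\eqref{main}.
\end{proof}

\section{Application to systems of viscous conservation laws}\label{S:appl}

Let $f,g,B$ be smooth, and let $\bar U$ be a standing shock profile:
\[
 B(\bar U)\bar U'=f(\bar U)-f(u_\pm),\qquad\bar U(\pm\infty)=u_\pm .
\]
We write $G:=dg(\bar U)$, $B:=B(\bar U)$ and $Av:=df(\bar U)v-(dB(\bar U)v)\bar U'$. Subscripts
$\pm$ denote limits at $\pm\infty$, and $\jump{g}:=g(u_+)-g(u_-)$. Constants $C,c>0$ are
independent of $\e$ and $\xi$. We make the following assumptions.
\vskip.15cm

{\sf A1.} Near the closure of the range of $\bar U$, the matrix $dg$ is invertible and one of two
cases occurs. In the {\it parabolic case}, we set $w:=u$ and $b:=dg^{-1}B$. In the {\it fluid
case}, $u=(\rho,w)\in\R\times\R^{n-1}$, the first equation is
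$\partial_t\rho+\partial_x(\rho w_1)=0$ with $\rho,w_1>0$, and $B=\diag(0,B_{22})$, so that
$dg^{-1}B=\diag(0,b)$. In both cases $b+b^T>0$.
\vskip.15cm

{\sf A2.} There are matrices $\Sigma_\pm$ such that $\Sigma_\pm G_\pm$ is symmetric and positive
definite, $\Sigma_\pm A_\pm$ is symmetric, and $\Sigma_\pm B_\pm=\diag(0,\tilde b_\pm)$ with
$\tilde b_\pm+\tilde b_\pm^T>0$. The eigenvalues $a_j^\pm$ of $G_\pm^{-1}A_\pm$, with eigenvectors
$\be_j^\pm$, are simple and nonzero. Call a mode {\sf outgoing} if $\pm a_j^\pm>0$, and
{\sf incoming} otherwise. There are $n-1$ outgoing modes in all (Lax condition). The outgoing and
incoming modes on each side span spaces denoted by $\cO_\pm$ and $\cI_\pm$.
\vskip.15cm

{\sf A3.} For $\re\mu\ge0$, the equation $\mu Gv+(Av-Bv')'=0$ has no nonzero exponentially
decaying solution on $\R$, except the multiples of $\bar U'$ for $\mu=0$. Moreover,
$A_-\cO_-\oplus A_+\cO_+\oplus\C\jump{g}=\C^n$.
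\vskip.15cm

Assumption {\sf A3} is the usual spectral stability condition on the line \cite{MaZ}. The boundary
conditions for \eqref{sys} are
\begin{equation}\label{bc}
 u(-\ell,t)=u_-,\qquad w(\ell,t)=w_+ .
\end{equation}
Perturbations of $(\rho,w)$ are written $v=(r,p)$. In the parabolic case, all blocks and terms
that refer to $\rho$ or $r$ are to be omitted.

In the fluid case, let $(\bar w_1,\bc)$ be the first column of $G^{-1}A$. Set
$\bk:=\bar\rho\,b^{-T}\mathbf{i}$, where $\mathbf{i}=(1,0,\dots,0)\in\R^{n-1}$. At an end state,
{\sf A2} forces $\Sigma_{12}=0$. Hence $\Sigma G=\diag(\Sigma_{11},H)$ and $\tilde b=Hb$, and the
symmetry of $\Sigma A$ gives $H\bc=\Sigma_{11}\rho\,\mathbf{i}$. Therefore, at $u_\pm$,
\begin{equation}\label{coupling}
 \bk\cdot\bc=\Sigma_{11}\rho^2\,\mathbf{i}\cdot\tilde b^{-1}\mathbf{i}>0,\qquad
 (\Sigma A)_{11}=\Sigma_{11}w_1>0 .
\end{equation}
In particular $\bc_\pm\neq0$, so no $\be_j^\pm$ lies in $\ker B_\pm$. Thus, in both cases,
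\[
 \beta_j^\pm:=\frac{\be_j^\pm\cdot\Sigma_\pm B_\pm\be_j^\pm}
 {\be_j^\pm\cdot\Sigma_\pm G_\pm\be_j^\pm}>0 .
\]

\subsection*{The reflected waves}
A scalar shock absorbs all waves. For a system, outgoing waves reach the boundary and come back.
Three matrices describe this cycle. Set $\cO:=\cO_-\times\cO_+$ and $\cI:=\cI_-\times\cI_+$.

At the shock, by {\sf A3}, each $V\in\cI$ determines a unique $\sS V\in\cO$ satisfying the
linearized Rankine--Hugoniot relation
\[
 A_+(V+\sS V)_+-A_-(V+\sS V)_-\in\C\jump{g}.
\]

At the boundary, consider the solutions of $(A_\pm v-B_\pm v')'=0$ on the half-line $\mp y>0$ that
converge at infinity and satisfy the homogeneous form of \eqref{bc} at $y=0$. Let $\cE_\pm$ be the
space of their limits; this is the residual boundary condition of \cite{GS}. By
Lemma \ref{lem:end}, $\cE_\pm$ is the graph of a linear map $\cO_\pm\to\cI_\pm$. These two maps
define $\sR:\cO\to\cI$.

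In between, let $\sZ=\sZ(\lambda,s,\xi)$ multiply the mode $\be_j^\pm$ by
\[
 z_j^\pm:=\exp\Bigl\{-(\ell\mp\xi)\Bigl(\frac{\lambda}{|a_j^\pm|}
 +\frac{s\,\beta_j^\pm}{|a_j^\pm|^3}\Bigr)\Bigr\},\qquad\lambda\in\C,\ s\ge0 .
\]
The {\sf reflection determinant} is
\[
 \Delta(\lambda,s,\xi):=\det\bigl(\Id_{\cO}-\sS\sZ\sR\sZ\bigr),
\]
with $\Delta\equiv1$ if $n=1$. For $s=0$ it is a characteristic function of the kind familiar for
hyperbolic systems in an interval \cite{BC}. The parameter $s$ records the viscous damping at
frequency $\sqrt{s/\e}$. Given $\omega\in\R$ and a closed interval $J\subset[-\ell,\ell]$, our
last assumption is
\vskip.15cm

{\sf A4.} $\inf\{|\Delta(\lambda,s,\xi)|:\re\lambda\ge-\omega,\ s\ge0,\ \xi\in J\}>0$.
\vskip.15cm

Since $\partial_\lambda\Delta$ is bounded on right half-planes, {\sf A4} then holds also for some
$\omega'>\omega$. Set
\[
 \Lambda(J):=\sup\{\re\lambda:\Delta(\lambda,s,\xi)=0\text{ for some }s\ge0,\ \xi\in J\}.
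\]
If $J\subset I$, then {\it {\sf A4} holds if and only if $\Lambda(J)<-\omega$}. Indeed, the
vertical translates of the functions $\Delta(\cdot,s,\xi)$ form a normal family and tend to $1$
uniformly as $\re\lambda\to+\infty$. By Hurwitz's theorem, none of their limits vanishes in
$\re\lambda>\Lambda(J)$.

If {\sf A4} holds with $\omega\ge0$, then $\det(\Id-\sS\sR)\ne0$. This means that
$A_-\cE_-\oplus A_+\cE_+\oplus\C\jump{g}=\C^n$. So there is a unique $\psi\in\R^n$ with
\begin{equation}\label{psi}
 \psi\cdot A_\pm\cE_\pm=0,\qquad\psi\cdot\jump{g}=1 .
\end{equation}

\subsection*{The viscous dynamics}
We use the variable $y=(x-\xi)/\e\in(-L_-,L_+)$, where $L_\pm:=(\ell\mp\xi)/\e$. Spatial norms are
taken with respect to $y$, and a prime on a function of space denotes $\partial_y$. We set
\[
 X:=L^2,\qquad Y:=\{v\in H^1:v(-L_-)=0,\ p(L_+)=0\},\qquad D:=\{v\in Y:p\in H^2\}.
\]
We use $|\cdot|_Y$ and $|\cdot|_D$ also for functions that violate the boundary conditions.

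By Lemma \ref{lem:end}, $u_\pm$ are hyperbolic rest points of the profile equation. Fix
$\alpha_\pm>0$ such that $\bar U-u_\pm$ and its derivatives are $O(e^{-\alpha_\pm|y|})$ at
$\pm\infty$, and put
\[
 E(\xi):=e^{-\alpha_-L_-}+e^{-\alpha_+L_+},\qquad
 J^\e:=\{\xi\in\operatorname{int}J:E(\xi)<\e^{14}\}.
\]
The set $J^\e$ is an interval. It omits from $\operatorname{int}J$ only points within
$C\e|\ln\e|$ of $\pm\ell$. With $\eta_\pm:=\bar U(\pm L_\pm)-u_\pm$ and a cutoff
$\vartheta\in C_c^\infty(-1,1)$, $\vartheta(0)=1$, the approximate steady states are
\[
 U^\e(x;\xi):=\bar U(y)-\vartheta(L_-+y)\,\eta_--\vartheta(L_+-y)\,\eta_+ .
\]

\begin{theorem}\label{thm:sys}
Assume {\sf A1}--{\sf A4} with $\omega>0$. There is $\gamma>0$ such that, for small $\e$, there
are $C^1$ functions $W^\e:J^\e\to D$ and $\theta^\e:J^\e\to\R$, with $|W^\e|_\infty\le CE$ and
\begin{equation}\label{law}
 \theta^\e(\xi)=\psi\cdot\Bigl\{f\Bigl(\bar U\Bigl(-\frac{\ell+\xi}{\e}\Bigr)\Bigr)
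 -f\Bigl(\bar U\Bigl(\frac{\ell-\xi}{\e}\Bigr)\Bigr)\Bigr\}+O\bigl(E(\xi)^{1+\gamma}\bigr),
\end{equation}
for which the following holds. Let $\xi_0\in J^\e$, and let $u_0-U^\e(\cdot;\xi_0)\in Y$ have norm
at most $\e^{13}$. Then the solution of \eqref{sys}, \eqref{bc} exists and has the form
$u=U^\e(\cdot;\xi)+W^\e(\xi)+v$, with $\xi(0)=\xi_0$, as long as $\xi(t)\in J^\e$. It satisfies
\begin{equation}\label{est}
 |v(t)|_Y+\Bigl|\frac{d\xi}{dt}-\theta^\e(\xi)\Bigr|
 \le C\bigl\{\e^{-4}e^{-\omega t}|v(0)|_Y+\e^{-9}E(\xi)\,|\theta^\e(\xi)|\bigr\},
\end{equation}
and $|v(0)|_Y\le|u_0-U^\e(\cdot;\xi_0)|_Y+C\e^{-2}E(\xi_0)$.
\end{theorem}

Fix $\xi_0$ in the interior of $J$. By \eqref{est}, the layer stays near $\xi_0$ for a time
$e^{c/\e}$. Moreover, data that are exponentially close to $U^\e(\cdot;\xi_0)$ remain so for an
exponentially long time. This applies near every $\xi_0\in I$ having a neighborhood $J$ with
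$\Lambda(J)<0$. The following converse is proved at the end of Section \ref{S:spec}.

\begin{theorem}\label{thm:unst}
Assume {\sf A1}--{\sf A3}, and let $\xi\in I$ satisfy $\Lambda(\{\xi\})>0$. For small $\e$, there
are a solution $u$ of \eqref{sys}, \eqref{bc} and a time $T\le C/\e$ such that
\[
 |u(0)-U^\e(\cdot;\xi)|_Y\le Ce^{-c/\e},\qquad|u(T)-U^\e(\cdot;\xi)|_X\ge\e^6/4 .
\]
\end{theorem}

Equation \eqref{sys} reads $\partial_tu=\cF[u]:=\e^{-1}F[u]$, with
$F[u]:=-dg(u)^{-1}(f(u)-B(u)u')'$. The operator $F$ is a sum of terms linear in $u'$, linear in
$w''$, or bilinear in $(u',w')$, with coefficients that are smooth in $u$. Since
$H^1\subset L^\infty$ uniformly in $\e$, for $|z|_Y$ small we have
\[
 \bigl|(dF[\bar U+z]-dF[\bar U])v\bigr|_X\le C\bigl(|z|_Y|v|_D+|z|_D|v|_Y\bigr).
\]
Hence, for $|V|_D$ and $|v|_Y$ small,
\begin{equation}\label{quad}
 \bigl|F[\bar U+V+v]-F[\bar U+V]-dF[\bar U]v\bigr|_X\le C\bigl(|V|_D+|v|_Y\bigr)|v|_D .
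\end{equation}
Here $dF[\bar U]v=-G^{-1}(Av-Bv')'$. Its $p$-component is $bp''-\bc r'+O(|v|+|p'|)$.

We shall apply Theorem \ref{thm:abs} with the parameter $\zeta:=\xi/\e$ and with $K=C_1/\e$, where
$C_1$ is large.

\begin{lemma}\label{lem:damp}
Under {\sf A1}--{\sf A2}, hypothesis {\bf H4} holds for any fixed $\omega'>0$ and small $\e$.
No boundary conditions are needed on $h$ or $\cF[\tilde U]$.
\end{lemma}

\begin{proof}
Local existence at fixed $\e$ is classical. One solves in turn a linear parabolic system for $w$
and, by characteristics, the continuity equation. For a time that is uniform over the data
considered, the iteration is bounded in the solution class and contracts in the norm
$|v|_{L^\infty L^2}+|p'|_{L^2L^2}$.

For the estimate, let $\tau=t/\e$ and $\tilde U=(\tilde\rho,\tilde w)$. Time derivatives are taken
at fixed $x$. The quantities $|\tilde U-\bar U|_D$, $|v|_Y$, $|F[\tilde U]|_Y$, $|\zeta_\tau|$ are
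$O(\e)$. We write $O(N)$ for functions whose $L^2$ norm is at most $CN$, where
\[
 N:=|v|_X+|p'|_X+\e|v|_D+|h|_Y .
\]
By \eqref{quad},
\begin{equation}\label{eqp}
 p_\tau=bp''-\bc r'+O(N),
\end{equation}
with $b,\bc$ evaluated on the profile. The density satisfies exactly
\begin{equation}\label{eqr}
 r_\tau+(w_1r)'+(\tilde\rho p_1)'=\e h_1,\qquad w_1=\tilde w_1+p_1 .
\end{equation}
Since $(\tilde\rho\tilde w_1)'$ is bounded in $H^1$, we have $|\tilde\rho''|_X\le C$.
Differentiating \eqref{eqr}, and using $|r|_\infty+|r'|_X\le C\e$ and $|p'|_\infty\le C|v|_D$,
we get
\[
 (\partial_\tau+w_1\partial_y)r'+2\bar w_1'r'+\bar\rho\,p_1''=O(N).
\]
Now $\bar\rho\,p_1''=\bk\cdot bp''$. By \eqref{eqp}, the function $\phi:=r'+\bk\cdot p$ therefore
solves
\[
 (\partial_\tau+w_1\partial_y)\phi+(2\bar w_1'+\bk\cdot\bc)\,\phi=O(N).
\]
At the inflow boundary, \eqref{eqr} gives $|\phi|\le C(|p'|_\infty+|h|_Y)$.

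This is a linear transport equation with positive velocity in $L^2W^{1,\infty}$ and source in
$L^2L^2$, so the energy identity holds. We use the weight $\varpi:=\exp(-C_2\arctan y)$. By
\eqref{coupling}, for $C_2$ large,
\[
 \frac{C_2\,\bar w_1}{2(1+y^2)}+\frac32\,\bar w_1'+\bk\cdot\bc\ge c\qquad\text{on }\R .
\]
The outflow term has the good sign, and $p_1'\phi=O(N)$. Thus
\[
 \frac{d}{d\tau}\int\varpi\phi^2+c|\phi|_X^2\le C\bigl(N^2+|p'|_\infty^2\bigr).
\]
Testing \eqref{eqp} with $p''$, and the equation for $v$ with $v$, gives
\[
 \frac{d}{d\tau}|p'|_X^2+c|p''|_X^2\le C\bigl(|\phi|_X^2+N^2\bigr),\qquad
 \frac{d}{d\tau}|v|_X^2\le C|v|_X\bigl(|v|_D+|h|_Y\bigr).
\]
For a small fixed $\kappa>0$, set $\mathcal H:=\int\varpi\phi^2+\kappa|p'|_X^2+|v|_X^2$. This
quantity is equivalent to $|v|_Y^2$. Use
$|p'|_X^2+|p'|_\infty^2\le\delta|p''|_X^2+C_\delta|p|_X^2$ with $\delta$ small. We obtain
\[
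 \mathcal H_\tau+c|v|_D^2\le C\bigl(|v|_X^2+|h|_Y^2\bigr).
\]
Multiplying by $e^{2\omega'\e\tau}$ and integrating proves {\bf H4}.
\end{proof}

Choose $\chi\in C_c^\infty(\R;\R^n)$ with zero $\rho$-component and $\int\chi\cdot\bar U'=1$.
Define
\begin{equation}\label{defA}
 \cL_\xi:=\frac1\e\,dF[\bar U],\qquad\chi_\xi v:=-\frac1\e\int\chi\cdot v\,dy,\qquad
 \cA_\xi v:=\cL_\xi v+(\chi_\xi v)\,\bar U' .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sys}]
The difference $U^\e-\bar U$ and its derivatives in $y,\zeta$ are $O(E)$, and they are supported
in two unit intervals. In particular, $\partial_\zeta U^\e=-\bar U'+O(E)$. So {\bf H1} holds with
$\Omega=CE/\e$, and {\bf H3} follows from \eqref{quad} and the inequality before it. The semigroup
and inverse bounds in {\bf H2} are given by Proposition \ref{prop:semi}, applied with
$\omega'>\omega$. The other bounds in {\bf H2} are immediate, and {\bf H4} is
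Lemma \ref{lem:damp}.

On $J^\e$ we have $\Omega\le C\e^{13}$, so Theorem \ref{thm:abs} applies. Set $W^\e:=W$ and
$\theta^\e:=\e\theta$. Then \eqref{main} gives \eqref{est}, and
$|W^\e|_D+|\theta^\e|\le C\e^{-2}E$.

It remains to prove \eqref{law}. Let $V:=U^\e+W^\e-\bar U$. By \eqref{defW} and \eqref{quad},
\[
 (AV-BV')'-\theta^\e G\bar U'=Gh,\qquad\theta^\e=-\int\chi\cdot V,
\]
where $|h|_{L^1}\le C\e^{-1/2}|h|_X\le C\e^{-5}E^2\le CE^{3/2}$. The boundary data of $V$ are
$-\eta_\pm$. Proposition \ref{prop:low} gives $|V|_\infty\le CE$ and
\[
 \theta^\e=\psi\cdot(A_-\eta_--A_+\eta_+)+O(E^{1+\gamma}).
\]
Finally, $A_\pm\eta_\pm=f(\bar U(\pm L_\pm))-f(u_\pm)+O(E^2)$ and $f(u_-)=f(u_+)$.
\end{proof}

\begin{corollary}\label{cor:glob}
In Theorem \ref{thm:sys}, suppose that $J=[-\ell,\ell]$ and that, for some $\kappa_\pm>0$,
\begin{equation}\label{restoring}
 \theta^\e(\xi)=\kappa_-e^{-\alpha_-(\ell+\xi)/\e}-\kappa_+e^{-\alpha_+(\ell-\xi)/\e}
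 +O(E^{1+\gamma}).
\end{equation}
If $E(\xi_0)\le\e^{14}/2$, then the solution is global, \eqref{est} holds for all $t\ge0$, and $u$
converges in $Y$ to a steady state.
\end{corollary}

\begin{proof}
The set $\{\frac12\e^{14}\le E\le\frac34\e^{14}\}$ consists of two intervals of length at least
$c\e$. On both of them $\theta^\e$ points inward. By \eqref{est},
$\xi'=(1+O(\e^5))\theta^\e+O(\e^8e^{-\omega t})$, so $\xi$ cannot cross them outward. Now apply
Corollary \ref{cor:conv}.
\end{proof}

\begin{example}\rm
Let $g(u)=u$ and $B=\Id$. An outgoing mode is the limit of the boundary layer
$(1-e^{a_j^\pm y})\be_j^\pm$, so $\sR=0$ and $\Delta\equiv1$. A symmetrizer is obtained by
declaring the $\be_j^\pm$ orthonormal. Thus Theorem \ref{thm:sys} covers every standing Lax shock
of a strictly hyperbolic system that satisfies {\sf A3}, with any $\omega>0$. This includes the
weak shocks of a genuinely nonlinear field \cite{FS}.
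\end{example}

\begin{example}\label{ex:unst}\rm
Stability on the line does not imply metastability. Let $n=2$, $g(u)=u$, and let $a>0$ be small.
With $k(s):=(3s-s^3)/2$ and $\varphi(s):=-k(s)-\frac34(s^2-1)^2$, set
\[
 B=\begin{pmatrix}1&4a\\0&a\end{pmatrix},\qquad
 f(u)=\begin{pmatrix}\frac12(u_1^2-1)-3a(u_1^2-1)^2\\ a\,(u_2+\varphi(u_1))\end{pmatrix}.
\]
A profile is $\bar U_1=-\tanh(y/2)$, $\bar U_2=k(\bar U_1)$. We have $A_\pm=\diag(\mp1,a)$ and
$\jump{u}=-(2,2)$. So {\sf A1}, {\sf A2} (with $\Sigma_\pm=\Id$) and the last part of {\sf A3}
hold. For $\mu=0$, decaying solutions satisfy $Bv'=Av$. They are multiples of $\bar U'$, because
$B^{-1}A_+$ has only one stable direction.

For $\mu\ne0$ with $\re\mu\geq 0$, a decaying solution has a decaying primitive $\Phi$, and
$\mu\Phi+A\Phi'=B\Phi''$. Since $f_1'(\bar U_1)$ is decreasing, testing the first equation with
$\Phi_1$ gives $|\Phi_1'|_{L^2}\le4a|\Phi_2'|_{L^2}$. The second equation is
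\[
 (\mu/a)\Phi_2+\Phi_2'-\Phi_2''=h:=-\varphi'(\bar U_1)\Phi_1' .
\]
Its Green function is bounded by $|1+4\mu/a|^{-1/2}\le1$. Hence
$|\Phi_2'|_{L^2}^2\le|h|_{L^1}|\Phi_2|_\infty\le|h|_{L^1}^2$, and
$|\Phi_2'|_{L^2}\le|\varphi'(\bar U_1)|_{L^2}|\Phi_1'|_{L^2}$. For small $a$ this forces
$\Phi=0$, so {\sf A3} holds.

On the right, $(-2a,1)(1-e^y)$ is a boundary layer, so $\sR(0,1)=(-2a,0)$. Also
$\sS(1,0)=(0,-1/a)$. Therefore
\[
 \Delta(\lambda,0,\xi)=1-2\exp\{-\lambda(\ell-\xi)(1+1/a)\}
\]
has a positive zero, and Theorem \ref{thm:unst} applies at every $\xi\in I$.
\end{example}

\subsection*{Compressible fluids}
Consider the problem of \cite{MS2}, namely
\begin{equation}\label{NS}
 \partial_t\rho+\partial_x(\rho w)=0,\qquad
 \partial_t(\rho w)+\partial_x\bigl(\rho w^2+P(\rho)\bigr)
 =\e\,\partial_x\bigl(\nu(\rho)\partial_xw\bigr),
\end{equation}
with $\rho(-\ell)=\rho_-$ and $w(\pm\ell)=w_\pm$. In this subsection $c:=\sqrt{P'}$ is the sound
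speed.

\begin{theorem}\label{thm:NS}
Let $\nu>0$, $P'>0$ and $(\rho^2P')'>0$. Let $0<\rho_-<\rho_+$, $\rho_\pm w_\pm=j>0$ and
$\jump{jw+P}=0$. Then {\sf A1}--{\sf A4} hold for \eqref{NS}, with $J=[-\ell,\ell]$ and any
\[
 0<\omega<\frac{c_+^2-w_+^2}{2\ell c_+}\,\ln\frac{c_++w_+}{c_+-w_+}.
\]
The speed of the layer is
\begin{equation}\label{lawNS}
 \theta^\e(\xi)=\frac{w_+}{(w_+^2+c_+^2)\jump{\rho}}
 \Bigl\{|\nu(\bar\rho)\bar w'|(-L_-)-|\nu(\bar\rho)\bar w'|(L_+)\Bigr\}+O(E^{1+\gamma}).
\end{equation}
It has the form \eqref{restoring} with
$\alpha_\pm=\rho_\pm|w_\pm^2-c_\pm^2|/(w_\pm\nu(\rho_\pm))$. Hence Corollary \ref{cor:glob}
applies, and the limit is the unique steady state.
\end{theorem}

\begin{proof}
The profile equation is $\bar\rho\bar w=j$, $\nu\bar w'=\Pi(\bar w)$, where
$\Pi(w):=jw+P(j/w)-jw_--P(\rho_-)$. Since $\Pi'=j-\rho^2P'(\rho)/j$, the function $\Pi$ is
strictly convex. So there is a profile with $\bar w'<0<\bar\rho'$, and $w_->c_-$, $w_+<c_+$.
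At $\pm\infty$, $|\nu\bar w'|$ is a positive multiple of $e^{-\alpha_\pm|y|}$, up to
$O(e^{-2\alpha_\pm|y|})$. The speeds are $w\pm c$, with eigenvectors $(\rho,\pm c)$, and only
$w_++c_+$ is outgoing. Thus {\sf A1} and {\sf A2} hold, with $\Sigma=\diag(c^2/\rho,\rho)G^{-1}$.

We have $A(\rho,\pm c)=\rho(w\pm c)(1,w\pm c)$ at the end states, and $\jump{g}=(\jump{\rho},0)$.
This gives the last part of {\sf A3}. For $\mu=0$, decaying solutions solve a scalar first-order
equation, so they are multiples of $\bar U'$.

For $\mu\ne0$ we use a linear, Eulerian form of the effective velocity argument of He and Huang
\cite{HH}. A decaying solution $(r,p)$ has decaying primitives $R_1$ of $r$ and $R_2$ of
$\bar wr+\bar\rho p$. They satisfy
\[
 \mu R_1+R_2'=0,\qquad
 \mu R_2+2\bar wR_2'+(c^2-\bar w^2)R_1'=\nu p'+\nu_\rho\bar w'r .
\]
Set $\Phi:=-R_1/\bar\rho$ and $H:=R_2-\bar wR_1-\nu\Phi'$. Then $r=-(\bar\rho\Phi)'$ and
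$p=\mu\Phi+\bar w\Phi'-\bar w'\Phi$. Using $(\bar\rho\bar w)'=0$ and
$j\bar w'+c^2\bar\rho'=(\nu\bar w')'$, the system becomes
\[
 \mu\bar\rho\,\Phi+j\Phi'-H'=(\nu\Phi')',\qquad\mu H+\bar wH'=\bar\rho c^2\Phi' .
\]
Test these equations with $\Phi$ and $H/(\bar\rho c^2)$, and add the real parts:
\[
 \re\mu\int\Bigl(\bar\rho|\Phi|^2+\frac{|H|^2}{\bar\rho c^2}\Bigr)+\int\nu|\Phi'|^2
 -\frac j2\int\Bigl(\frac1{\bar\rho^2c^2}\Bigr)'|H|^2=0 .
\]
For $\re\mu\ge0$ all three terms are nonnegative. So $\Phi=0$, and {\sf A3} holds.

On the right there is no nonconstant boundary layer, because $\Pi'(w_+)<0$. Hence
$\cE_+=\C(1,0)$ and $\sR(\rho_+,c_+)=(\rho_+,-c_+)$, while $\cE_-=\{0\}$. The second component of
the jump relation determines $\sS$, and we find
\[
 \Delta=1+\Bigl(\frac{c_+-w_+}{c_++w_+}\Bigr)^2z_1^+z_2^+ .
\]
For $\re\lambda\ge-\omega$ we have $|z_1^+z_2^+|\le\exp\{4\ell c_+\omega/(c_+^2-w_+^2)\}$, which
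gives {\sf A4}. By \eqref{psi}, $\psi=\jump{\rho}^{-1}(1,-w_+/(w_+^2+c_+^2))$. Since
$f(\bar U)-f(u_\pm)=(0,\nu\bar w')$, formula \eqref{law} becomes \eqref{lawNS}.

Finally, a steady state solves $\rho w=j$ and $\e\nu\,\partial_xw=\Pi(w)-\kappa$ with $\kappa>0$.
The constant $\kappa$ is uniquely determined by
$\int_{w_+}^{w_-}\nu\,(\kappa-\Pi)^{-1}dw=2\ell/\e$.
\end{proof}

\subsection*{Scalar laws with arbitrary data}
We return to the example of \cite{MS}: $n=1$, $g(u)=u$, $B=1$, $f''\ge c_0>0$, $u_+<u_-$ and,
without loss of generality, $f(u_\pm)=0$. Assumptions {\sf A1} and {\sf A2} are clear, and so is
{\sf A3} for $\mu=0$. For $\mu\neq0$, test the integrated equation
$\mu\Phi+f'(\bar U)\Phi'=\Phi''$ with $\Phi$, and use that $f'(\bar U)$ decreases. Since
$\Delta\equiv1$, {\sf A4} holds on $[-\ell,\ell]$ for every $\omega$. Formula \eqref{law} reads
\[
 \theta^\e(\xi)=\frac{|\bar U'(-L_-)|-|\bar U'(L_+)|}{u_--u_+}+O(E^{1+\gamma}).
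\]
This has the form \eqref{restoring} with $\alpha_\pm=|f'(u_\pm)|$. For the Burgers flux it is the
law found in \cite{RW}. We show that every solution obeys it after a time that is negligible on
the scale $e^{c/\e}$.

\begin{theorem}\label{thm:scalar}
Given $M$, let $\e$ be small. For every $u_0$ with $|u_0|_\infty\le M$ there are
$t_0\le3\e^{-31}$ and $\xi_0$ such that $E(\xi_0)\le\e^{14}/2$ and
$|u(t_0)-U^\e(\cdot;\xi_0)|_Y\le\e^{13}$. Hence \eqref{est} and Corollary \ref{cor:glob} hold on
$[t_0,+\infty)$, with $t_0$ as initial time.
\end{theorem}

\begin{proof}
We use $\tau=t/\e$ and $y=x/\e\in(-L,L)$, where $L=\ell/\e$. By the maximum principle and local
parabolic regularity, $u$ and its derivatives are bounded for $\tau\ge1$, uniformly in $\e$. We
show that the flux $j:=f(u)-u_y$ becomes small. Let $T:=\e^{-32}$.
\vskip.1cm

{\it 1. One has $u_y\le C/\tau$ for $\tau\ge1$.} With $a=f'(u_-)$, convexity shows that
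\[
 u_-+C(y+L)\exp\{a(y+L)/2-a^2\tau/4\}
\]
is a supersolution. For $C$ large it lies above $u$ at $\tau=1$. Hence
$u_y(-L,\tau)\le Ce^{-c\tau}$, and by symmetry the same holds at $y=L$. The function $z=u_y$
solves $z_\tau+f'(u)z_y+f''(u)z^2=z_{yy}$. As in Oleinik's estimate, $C/\tau$ is a supersolution
for $C\geq 1/c_0$.
\vskip.1cm

{\it 2. The negative part of $j$ is small.} We have $j_\tau+f'(u)j_y=j_{yy}$. For $\tau\ge T$, on
the boundary $j=-u_y\ge-C/T$. So $m:=(j+C/T)_-$ vanishes there. By step 1 and Poincar\'e's
inequality,
\[
 \frac{d}{d\tau}\int m^2=\int f''(u)u_y\,m^2-2\int m_y^2\le(C/T-c\e^2)\int m^2 .
\]
It follows that $\int_{2T}^{3T}\!\int j_-\le C/\e$.
\vskip.1cm

{\it 3. The mean of $j$ is small.} Define $\Phi$ by $\Phi_y=u$, $\Phi_\tau=-j$ and $\Phi(0,1)=0$.
It solves $\Phi_\tau+f(\Phi_y)=\Phi_{yy}$ with Neumann data $u_\pm$. A primitive of
$U^\e(\cdot;0)$ has the same Neumann data, and it solves the equation up to $O(E(0))$. The maximum
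principle gives $|\Phi|\le C/\e+CE(0)\tau\le C/\e$ for $1\le\tau\le3T$. Hence
$\int_{2T}^{3T}\!\int j\le C\e^{-2}$.
\vskip.1cm

By steps 2 and 3, $|j|_{L^1}\le C\e^{30}$ at some $\tau_0\in[2T,3T]$. Since $j_y$ is bounded,
$|j|_\infty\le C\e^{15}$ at that time, that is, $u_y=f(u)+O(\e^{15})$. Choose $y_0$ with
$u(y_0,\tau_0)=\bar U(0)$. For the equation $u_y=f(u)$, the state $u_+$ is exponentially
attracting forward in $y$, and $u_-$ is exponentially attracting backward. Hence
$u-\bar U(\cdot-y_0)$ and its derivative are $O(\e^{15})$ on $[-L,L]$. Let $\xi_0:=\e y_0$.
Evaluating at $\pm L$ gives $E(\xi_0)\le C\e^{15}$, and then
$|u-U^\e(\cdot;\xi_0)|_Y\le C\e^{29/2}$.
\end{proof}

\section{Spectral analysis for systems of diffusion-transport operators}\label{S:spec}

We now study the operators \eqref{defA} under {\sf A1}--{\sf A3}. With $\mu=\e\lambda$, the
equation $(\mu-\e\cA_\xi)v=h$ is the case $d_\pm=0$ of
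\begin{equation}\label{res}
 \begin{gathered}
 \mu Gv+(Av-Bv')'-\sigma G\bar U'=Gh,\qquad\sigma=-\int\chi\cdot v,\\
 \Gamma_\pm\bigl(v(\pm L_\pm)-d_\pm\bigr)=0 .
 \end{gathered}
\end{equation}
Here $\Gamma_-v:=v$, $\Gamma_+v:=p$ and $d_\pm\in\C^n$. Let $n'$ be the dimension of $p$. Set
$q:=Av-Bv'$ and $\bv:=(q,p)$. In the fluid case, $r=(q_1-\bar\rho p_1)/\bar w_1$. So the
differential equation becomes a first-order system in $\C^{n+n'}$,
\begin{equation}\label{first}
 \bv'=\bA(y,\mu)\bv+\bigl(G(h+\sigma\bar U'),0\bigr),
\end{equation}
where $\bA$ is affine in $\mu$ and has limits $\bA_\pm(\mu)$ at $\pm\infty$.

\subsection*{The end states}

\begin{lemma}\label{lem:end}
{\rm(a)} If $\re\mu\ge0$ and $\mu\ne0$, then $\bA_\pm(\mu)$ has $n$ stable and $n'$ unstable
eigenvalues.

{\rm(b)} Near $\mu=0$, there are $n'$ eigenvalues away from the imaginary axis. The other $n$,
called slow, are
\[
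 \nu_j^\pm(\mu)=-\mu/a_j^\pm+\beta_j^\pm\mu^2/(a_j^\pm)^3+O(\mu^3).
\]
They have analytic eigenvectors, which at $\mu=0$ represent the constant solutions $v=\be_j^\pm$.

{\rm(c)} Let $\mathbb I_-(\mu)$ be the stable space of $\bA_-$ and $\mathbb I_+(\mu)$ the unstable
space of $\bA_+$. Let $\mathbb O_\pm(\mu)$ be the complementary invariant spaces. Continue all of
them analytically to $\mu=0$ by {\rm(b)}. Then $\Gamma_\pm$ is bijective on $\mathbb I_\pm(\mu)$
for $\re\mu\ge0$. In particular, $\cE_\pm$ is the graph of a linear map $\cO_\pm\to\cI_\pm$.
\end{lemma}

\begin{proof}
We drop the signs. Suppose that $(\mu G+ikA+k^2B)V=0$, with $k\in\R$, $V\ne0$ and $\re\mu\ge0$.
If $k\ne0$, multiplying by $V^*\Sigma$ and taking real parts gives $BV=0$. Then $V$ is an
eigenvector of $G^{-1}A$ in $\ker B$, which is impossible. So $k=0$ and $\mu=0$.

The kernel of $\bA(0)$ consists of the constant solutions, on which $q=Av$ is injective. The range
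of $\bA(0)$ lies in $\{q=0\}$. So $0$ is semisimple of multiplicity $n$. In the coordinate $q$, the
corresponding block of $\bA(\mu)$ is $-\mu(GA^{-1}+O(\mu))$, and $GA^{-1}$ has simple eigenvalues.
This gives analyticity. Multiplying $(\mu G+\nu A-\nu^2B)V=0$ by $\be_j^T\Sigma$ gives
$\mu+a_j\nu=(\beta_j+O(\mu))\nu^2$, and (b) follows.

Now let $v$ solve the homogeneous constant-coefficient equation on $y>0$, with $v(0)=0$. Suppose
that $v\to V$ exponentially, where $V=0$ if $\mu\ne0$. Then
\[
 \re\mu\int v^*\Sigma Gv+\re\int p'^*\tilde b\,p'+\tfrac12V^*\Sigma AV=0 ,
\]
the first term being absent if $\mu=0$. On $y<0$, with $p(0)=0$, the last term is replaced by
$\frac12(\Sigma A)_{11}|r(0)|^2-\frac12V^*\Sigma AV$. Suppose that $V$ is a combination of modes
with positive speeds in the first case, and with negative speeds in the second. Then all terms are
nonnegative, by \eqref{coupling}. So $V=0$ and $p=0$. The equation then gives $\bc r'=0$, whence
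$v=0$.

For $\mu\ne0$, this shows that the stable dimension is at most $n$ and the unstable one at most
$n'$. This proves (a). It also shows that $\Gamma_\pm$ is injective on $\mathbb I_\pm(\mu)$,
including at $\mu=0$, and the dimensions agree. Finally, $\mathbb I_\pm(0)$ is the sum of
$\cI_\pm$ and the decaying boundary layers. So each outgoing constant is completed in exactly one
way to a solution that satisfies the boundary condition.
\end{proof}

A slow mode that travels a distance $L$ is multiplied by the {\sf transit factor}
$\exp\{\operatorname{sgn}(a_j^\pm)\,\nu_j^\pm L\}$.

\begin{lemma}\label{lem:transit}
Fix $\omega\in\R$. For $\mu=\e\lambda$ small and $\re\lambda\ge-\omega$, the transit factors are
bounded uniformly for $0\le L\le2\ell/\e$. For $L=L_\pm$ they equal
$z_j^\pm(\lambda,\e(\im\lambda)^2,\xi)+O(|\mu|)$.
\end{lemma}

\begin{proof}
Let $N:=L(|\re\mu|+(\im\mu)^2)$. By Lemma \ref{lem:end}(b), the exponent is
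\[
 -L\bigl(\mu/|a_j|+\beta_j(\im\mu)^2/|a_j|^3\bigr)+O(|\mu|N).
\]
For $L=L_\pm$, the first term is the exponent of $z_j^\pm$. Since $L\re\mu\ge-2\ell|\omega|$, its
real part is at most $C-cN$. So the error is at most $Ce^{-cN}(e^{C|\mu|N}-1)\le C|\mu|$.
\end{proof}

\subsection*{Estimate for bounded frequencies}
We use the conjugation lemma of \cite{MZ}, in the form stated in \cite[Lemma 2.9]{BHZ}: if $\bA$
is analytic in $\mu$ and converges exponentially to $\bA_\pm$, then for $\mu$ near any $\mu_0$
there are invertible matrices $\Pi_\pm(y,\mu)=\Id+O(e^{-c|y|})$ on $\pm y\ge0$, analytic in $\mu$,
such that $\bv=\Pi_\pm\mathbf z$ turns $\bv'=\bA\bv$ into $\mathbf z'=\bA_\pm\mathbf z$.

\begin{proposition}\label{prop:low}
Assume {\sf A4} for some $\omega\in\R$, and fix $\mu_1>0$. There are $C,L_0$ such that, if
$\xi\in J$, $L_\pm\ge L_0$, $|\mu|\le\mu_1$ and $\re\mu\ge-\omega\e$, then \eqref{res} has a unique
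solution, and
\[
 |\bv|_\infty+|\sigma|\le C\bigl(|h|_{L^1}+|d|\bigr),\qquad|d|:=|d_-|+|d_+| .
\]
If $\omega\ge0$ and $\mu=0$, then
$\sigma=\psi\cdot(A_+d_+-A_-d_-)+O\bigl(|h|_{L^1}+e^{-c\min L_\pm}|d|\bigr)$.
\end{proposition}

\begin{proof}
By compactness, it suffices to prove the bound along sequences with $L_\pm\to\infty$ and
$\mu\to\mu_0$, where necessarily $\re\mu_0\ge0$. If $\mu_0=0$, we may also assume that the transit
factors over $L_\pm$ converge to the entries of a diagonal matrix $\sZ$. By
Lemma \ref{lem:transit} and {\sf A4}, $\det(\Id-\sS\sZ\sR\sZ)\ne0$.

On $0\le\pm y\le L_\pm$, the general solution of \eqref{first} is
\[
 \bv=\Pi_\pm\bigl\{e^{y\bA_\pm}\mathbf a_\pm+e^{(y\mp L_\pm)\bA_\pm}\mathbf b_\pm\bigr\}
 +\sigma\bv^*_\pm+\bv^h_\pm,\qquad\mathbf a_\pm\in\mathbb O_\pm,\quad\mathbf b_\pm\in\mathbb I_\pm .
\]
The two exponentials are uniformly bounded on these spaces, by Lemmas \ref{lem:end} and
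\ref{lem:transit}. The particular solutions are given by variation of constants. For $\bv^h_\pm$,
we integrate the $\mathbb O_\pm$-component from $0$ and the $\mathbb I_\pm$-component from
$\pm L_\pm$. Then $|\bv^h_\pm|_\infty\le C|h|_{L^1}$. For $\bv^*_\pm$, which corresponds to the
source $(G\bar U',0)$, we integrate from $0$ the modes that decay exponentially at $\pm\infty$
when $\mu=\mu_0$, and all others from $\pm\infty$. Then $\bv_\pm^*$ is analytic in $\mu$ and is
$O(e^{-c|y|})$.

It remains to impose the {\it inner equations}, namely continuity at $y=0$ and the definition of
$\sigma$, and the $n+n'$ {\it boundary equations}. They form a square linear system for
$(\mathbf a,\mathbf b,\sigma)$, with right-hand side $O(|h|_{L^1}+|d|)$. In analytic bases, its
matrix $\bM$ is analytic in $\mu$. Since $\chi$ has compact support, $\bM$ converges along the
sequence to a matrix $\bM_\infty$. This limit is obtained by setting $\mu=\mu_0$,
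$\Pi_\pm(\pm L_\pm)=\Id$ and $\bv_\pm^*(\pm L_\pm)=0$, and by replacing the exponentials across
$L_\pm$ with $\sZ$ on slow modes and with $0$ on the others. We must show that $\bM_\infty$ is
injective. Consider a vector in its kernel.
\vskip.1cm

{\it Case $\mu_0\ne0$.} There are no slow modes. The boundary equations give $\mathbf b=0$, by
Lemma \ref{lem:end}(c). The inner equations give a decaying solution $v$ on $\R$ of the first line
of \eqref{res} with $h=0$. By {\sf A3}, $v-\sigma\bar U'/\mu_0=0$. Hence $\sigma=-\sigma/\mu_0$, so
$\sigma=0$ and $v=0$.
\vskip.1cm

{\it Case $\mu_0=0$.} Let $a\in\cO$ and $b\in\cI$ be the slow parts of $\mathbf a$ and $\mathbf b$.
By Lemma \ref{lem:end}(c), the boundary equations determine $\mathbf b$ uniquely from $a$, and
$b=\sR\sZ a$. The inner equations say that
\[
 (Av-Bv')'=\sigma\,g(\bar U)'\ \text{ on }\R,\qquad v(\pm\infty)=(a+\sZ b)_\pm,\qquad
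 \sigma=-\int\chi\cdot v .
\]
Integration gives
\begin{equation}\label{RH}
 A_+v(+\infty)-A_-v(-\infty)=\sigma\jump{g},
\end{equation}
so $a=\sS\sZ b$. If $b=0$, then $a=0$ and $\sigma=0$. In that case $v$ is a multiple of $\bar U'$
with $\int\chi\cdot v=0$, so $v=0$. Thus the inner equations, which are a square system for
$(\mathbf a,\sigma)$, determine these unknowns uniquely from $b$. We conclude that
\begin{equation}\label{iff}
 \det\bM_\infty=0\quad\Longleftrightarrow\quad\det(\Id-\sS\sZ\sR\sZ)=0 .
\end{equation}
This proves the first assertion.
\vskip.1cm

For $\mu=0$ we have $\sZ=\Id$ and $\bM=\bM_\infty+O(e^{-c\min L_\pm})$. Up to the stated error, we
may therefore use the limit system with $h=0$. Its boundary equations give
$(a+b)_\pm-d_\pm\in\cE_\pm$. Multiplying \eqref{RH} by $\psi$ and using \eqref{psi} gives the
formula for $\sigma$.
\end{proof}

\subsection*{Estimate for high frequencies}

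\begin{lemma}\label{lem:high}
Fix $\omega\in\R$. There are $\mu_1,C$ such that, for small $\e$, $L_\pm\ge L_0$, $|\mu|\ge\mu_1$
and $\re\mu\ge-\omega\e$, every solution of \eqref{res} with $d=0$ satisfies $|v|_X\le C|h|_X$.
\end{lemma}

\begin{proof}
Let $N:=|r|_X+|h|_X$ and $\phi:=bp'-\bc r$. By the choice of $\chi$, $|\sigma|\le C|p|_X$. The
equation for $p$ gives
\[
 |\mu p-\phi'|_X\le C\bigl(N+|p|_X+|p'|_X\bigr).
\]
Test it with $p$, and take first the real part and then the modulus. For $\mu_1$ large, we get
$|\mu||p|_X^2+|p'|_X^2\le CN^2$. This settles the parabolic case. It also gives $|\phi|_X\le CN$
and $|\phi'|_X\le C|\mu|^{1/2}N$.

In the fluid case, $\mu r+(\bar w_1r+\bar\rho p_1)'=h_1+\sigma\bar\rho'$ and
$\bar\rho p_1'=\bk\cdot(\phi+\bc r)$. So $\tilde r:=r+\bk\cdot\phi/\mu$ satisfies
\[
 \bigl|\bar w_1\tilde r'+(\mu+\bar w_1'+\bk\cdot\bc)\tilde r\bigr|_X+|\tilde r(-L_-)|
 \le C\bigl(|h|_X+|\mu|^{-1/2}N\bigr).
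\]
By \eqref{coupling}, the propagator of this scalar equation from $y_1$ to $y_2>y_1$ is bounded by
$Ce^{-c(y_2-y_1)}$. Hence $|r|_X\le C(|h|_X+|\mu|^{-1/2}N)$, and the claim follows for $\mu_1$
large.
\end{proof}

\subsection*{Semigroup estimates}

\begin{proposition}\label{prop:semi}
Assume {\sf A4} for some $\omega\in\R$. For small $\e$, $\xi\in J$ and $L_\pm\ge L_0$,
\[
 \sup_{\re\lambda\ge-\omega}|(\lambda-\cA_\xi)^{-1}|_{X\to X}\le C,\qquad
 |e^{t\cA_\xi}|_{X\to X}\le C\e^{-1}e^{-\omega t}.
\]
If $\omega\ge0$, then also $|\cA_\xi^{-1}|_{X\to D}\le C$.
\end{proposition}

\begin{proof}
Problem \eqref{res} reduces to a square linear system, so uniqueness implies existence. The
interval has length $2\ell/\e$. Hence Proposition \ref{prop:low} gives
$|\bv|_X\le C\e^{-1}|h|_X$ for $|\mu|\le\mu_1$, and then \eqref{first} gives
$|v|_D\le C\e^{-1}|h|_X$. Since $(\lambda-\cA_\xi)^{-1}=\e(\mu-\e\cA_\xi)^{-1}$, this and
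Lemma \ref{lem:high} prove both resolvent bounds.

The rest is the Gearhart--Pr\"uss argument with explicit constants; see \cite{HS}. Integration by
parts gives $\re\langle\cA_\xi v,v\rangle\le C\e^{-1}|v|_X^2$ on $D$, because the outflow term has
the good sign. So $\cA_\xi$ generates a semigroup, by the Lumer--Phillips theorem. Let
$v=e^{t\cA_\xi}v_0$ and $v^\flat:=e^{-C_3t/\e}v$, with $C_3$ large. Then
$|e^{\omega t}v^\flat|_{L^2(\R_+;X)}\le C\e^{1/2}|v_0|_X$. The difference $v-v^\flat$ has zero
initial value and solves $(\partial_t-\cA_\xi)(v-v^\flat)=C_3\e^{-1}v^\flat$. The resolvent bound
and the Paley--Wiener theorem give $|e^{\omega t}v|_{L^2(\R_+;X)}\le C\e^{-1/2}|v_0|_X$. We
conclude by integrating
$\frac{d}{dt}(e^{2\omega t}|v|_X^2)\le C\e^{-1}e^{2\omega t}|v|_X^2$.
\end{proof}

\subsection*{Sharpness of the reflection condition}
The zeros of $\Delta$ off the imaginary axis are visible in the spectrum of $\cL_\xi$, including
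those with $s>0$.

\begin{proposition}\label{prop:eig}
Let $\xi\in I$, $s\ge0$ and $\Delta(\lambda_0,s,\xi)=0$, with $\re\lambda_0\ne0$. Then $\cL_\xi$,
with domain $D$, has eigenvalues $\lambda^\e$ such that $\re\lambda^\e\to\re\lambda_0$ and
$\e(\im\lambda^\e)^2\to s$ as $\e\to0$.
\end{proposition}

\begin{proof}
The almost periods of the functions $k\mapsto\exp\{ik(\ell\mp\xi)/|a_j^\pm|\}$, taken jointly, are
relatively dense in $\R$. So we can choose $k_\e\in\R$ such that $\e k_\e^2\to s$ and all these
exponentials tend to $1$. Let $\mu=\e(\lambda+ik_\e)$, with $\lambda$ in a small disc around
$\lambda_0$. Then $\mu\to0$ and $|\mu|\ge c\e$. By Lemma \ref{lem:transit}, the transit factors
converge uniformly to $z_j^\pm(\lambda,s,\xi)$.

Consider \eqref{res} with $h=0$ and $d_\pm=\sigma\bar U'(\pm L_\pm)/\mu$. This is a homogeneous
system whose matrix is analytic in $\lambda$ and equals $\bM+O(E/\e)$. Its determinant converges
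uniformly to $\det\bM_\infty$. By \eqref{iff}, whose proof did not use {\sf A4}, the limit has an
isolated zero at $\lambda_0$. Hurwitz's theorem gives nontrivial solutions $(v,\sigma)$ at points
$\lambda\to\lambda_0$. Then $v-\sigma\bar U'/\mu$ lies in $D$ and in the kernel of
$\mu-\e\cL_\xi$. It is nonzero, since otherwise $\sigma=-\sigma/\mu$ and $(v,\sigma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unst}]
Let $\Lambda:=\Lambda(\{\xi\})$. Then {\sf A4} holds with $J=\{\xi\}$ and $\omega=-5\Lambda/4$.
For $\re\lambda\ge5\Lambda/4$ and $h\in X$, let $v=(\lambda-\cA_\xi)^{-1}h$. Since
$\partial_\zeta U^\e\in D$ equals $-\bar U'+O(E)$, we have
\[
 (\lambda-\cL_\xi)\bigl(v+\lambda^{-1}(\chi_\xi v)\,\partial_\zeta U^\e\bigr)
 =h+O(\e^{-2}E|h|_X).
\]
Here $E=E(\xi)$ is exponentially small, so $|(\lambda-\cL_\xi)^{-1}|\le C/\e$. The proof of
Proposition \ref{prop:semi} then gives $|e^{t\cL_\xi}|\le C\e^{-2}e^{5\Lambda t/4}$.

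By Proposition \ref{prop:eig}, $\cL_\xi$ has an eigenvalue $\lambda$ with
$a:=\re\lambda\in(3\Lambda/4,5\Lambda/4)$ and $\e\lambda\to0$. Let $\varphi$ be an eigenfunction
with $|\varphi|_X=1$. Testing the equation for its $p$-component with $p$, and then using the
equation for $r$, we get $|\varphi|_Y\le C$. Set $\kappa:=E^{1/2}$, and define $T\le C/\e$ by
$\kappa e^{aT}=\e^6$. Choose the phase of $\varphi$ so that
$|\re(e^{\lambda T}\varphi)|_X\ge e^{aT}/2$.

Let $u=U^\e(\cdot;\xi)+v$ be the solution with $v(0)=\kappa\re\varphi$. Suppose that
$|v|_X\le2\kappa e^{at}$ and $|v|_Y\le1/K$ up to a time $t\le T$. Lemma \ref{lem:damp}, with
$\tilde U=U^\e$ and $h=\cF[U^\e]$, gives
\[
 |v(t)|_Y+|v|_{L^2((t-1)_+,t;D)}\le C\e^{-1}\kappa e^{at}\le C\e^5 .
\]
By \eqref{quad}, $|\partial_tv-\cL_\xi v|_X\le C\e^{-1}\{E+(E+|v|_Y)|v|_D\}$. Since
$2a\geq 3\Lambda/2$, Duhamel's formula yields
\[
 \bigl|v(t)-\kappa\re(e^{\lambda t}\varphi)\bigr|_X\le C\e^{-5}\kappa^2e^{2at}
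 \le C\e\,\kappa e^{at}.
\]
For small $\e$ both assumed bounds are improved, so they persist up to $T$. At that time
$|v(T)|_X\ge\e^6/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHZ} B.~Barker, J.~Humpherys, K.~Zumbrun, {\it One-dimensional stability of parallel
shock layers in isentropic magnetohydrodynamics}, arXiv:0906.1208.

\bibitem{BC} G.~Bastin, J.-M.~Coron, {\it Stability and boundary stabilization of 1-D hyperbolic
systems}, Birkh\"auser, 2016.

\bibitem{CP} J.~Carr, R.L.~Pego, {\it Metastable patterns in solutions of
$u_t=\e^2u_{xx}-f(u)$}, Comm. Pure Appl. Math. 42 (1989).

\bibitem{dGK} P.P.N.~de Groen, G.E.~Karadzhov, {\it Exponentially slow traveling waves on a finite
interval for Burgers' type equation}, Electron. J. Differential Equations 1998, No.~30.

\bibitem{FS} H.~Freist\"uhler, P.~Szmolyan, {\it Spectral stability of small shock waves},
Arch. Ration. Mech. Anal. 164 (2002).

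\bibitem{FH} G.~Fusco, J.K.~Hale, {\it Slow-motion manifolds, dormant instability, and singular
perturbations}, J. Dynam. Differential Equations 1 (1989).

\bibitem{GS} M.~Gisclon, D.~Serre, {\it \'Etude des conditions aux limites pour un syst\`eme
strictement hyperbolique via l'approximation parabolique}, C. R. Acad. Sci. Paris 319 (1994).

\bibitem{Go} J.~Goodman, {\it Nonlinear asymptotic stability of viscous shock profiles for
conservation laws}, Arch. Rational Mech. Anal. 95 (1986).

\bibitem{HH} L.~He, F.~Huang, {\it Nonlinear stability of large amplitude viscous shock wave for
general viscous gas}, arXiv:1910.08939.

\bibitem{HS} B.~Helffer, J.~Sj\"ostrand, {\it From resolvent bounds to semigroup bounds},
arXiv:1001.4171.

\bibitem{KV} M.-J.~Kang, A.~Vasseur, {\it $L^2$-contraction for shock waves of scalar viscous
conservation laws}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).

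\bibitem{KK} G.~Kreiss, H.-O.~Kreiss, {\it Convergence to steady state of solutions of Burgers'
equation}, Appl. Numer. Math. 2 (1986).

\bibitem{KKL} G.~Kreiss, H.-O.~Kreiss, J.~Lorenz, {\it Stability of viscous shocks on finite
intervals}, Arch. Ration. Mech. Anal. 187 (2008).

\bibitem{LO} J.G.L.~Laforgue, R.E.~O'Malley, {\it Shock layer movement for Burgers' equation},
SIAM J. Appl. Math. 55 (1995).

\bibitem{MS} C.~Mascia, M.~Strani, {\it Metastability for nonlinear parabolic equations with
application to scalar viscous conservation laws}, SIAM J. Math. Anal. 45 (2013); arXiv:1207.2047.

\bibitem{MS2} C.~Mascia, M.~Strani, {\it Slow motion for compressible isentropic Navier--Stokes
equations}, arXiv:1303.5583.

\bibitem{MaZ} C.~Mascia, K.~Zumbrun, {\it Stability of large-amplitude viscous shock profiles of
hyperbolic-parabolic systems}, Arch. Ration. Mech. Anal. 172 (2004).

\bibitem{MeZ1} B.~Melinand, K.~Zumbrun, {\it Existence and stability of steady compressible
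Navier--Stokes solutions on a finite interval with noncharacteristic boundary conditions},
Phys. D 394 (2019).

\bibitem{MeZ2} B.~Melinand, K.~Zumbrun, {\it Existence and behavior of steady solutions on an
interval for general hyperbolic-parabolic systems of conservation laws}, arXiv:2112.03995.

\bibitem{MZ} G.~M\'etivier, K.~Zumbrun, {\it Large viscous boundary layers for noncharacteristic
nonlinear hyperbolic problems}, Mem. Amer. Math. Soc. 175 (2005).

\bibitem{RW} L.G.~Reyna, M.J.~Ward, {\it On the exponentially slow motion of a viscous shock},
Comm. Pure Appl. Math. 48 (1995).

\bibitem{St} M.~Strani, {\it On the metastable behavior of solutions to a class of parabolic
systems}, arXiv:1407.1172.

\bibitem{Z} K.~Zumbrun, {\it Instantaneous shock location and one-dimensional nonlinear stability
of viscous shock waves}, Quart. Appl. Math. 69 (2011).

\end{thebibliography}

\end{document}
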